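\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PS}{\mathsf{P}}
\newcommand{\Pred}{\mathsf{P{+}\forall red}}
\newcommand{\QURes}{\mathsf{QU\mbox{-}Res}}
\newcommand{\CPred}{\mathsf{CP{+}\forall red}}
\newcommand{\PCRred}{\mathsf{PCR{+}\forall red}}
\newcommand{\asg}[1]{\langle #1\rangle}
\DeclareMathOperator{\vars}{vars}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\capa}{capacity}

\title{Size, Cost, and Capacity:\\A Proof without Strategy Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Size-Cost-Capacity Theorem of Beyersdorff, Blinkhorn and Hinde says that a refutation of a quantified Boolean formula (QBF) by propositional reasoning and universal reduction is at least as long as the cost of the formula divided by the capacity of the refutation. We prove the theorem in full generality without extracting a strategy and without restricting or normalising the refutation. The proof is one observation: a refutation stays sound when the universal player is confined to the moves listed by its response maps.

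We also give short derivations of the consequences for resolution, Cutting Planes and Polynomial Calculus, and of the hardness of random QBFs in these systems.

\medskip\noindent\textit{Key words:} quantified Boolean formulas, proof complexity, lower bounds.
\end{abstract}

\section{Introduction}

\subsection{Proof complexity and genuine lower bounds}
How long must a refutation of a false QBF be? The question matters for solving, because the trace of a solver is a refutation in some calculus. Many of these calculi have the form $\Pred$: a propositional system $\PS$ together with a reduction rule for universal variables \cite{BBC16}. They inherit every lower bound for $\PS$, so the interesting bounds are the \emph{genuine} ones, which survive when propositional inference is free.

Beyersdorff, Blinkhorn and Hinde \cite{BBH19} found a general source of such bounds. Their main theorem states that every semantic $\Pred$ refutation $\pi$ of a QBF $\Phi$ satisfies
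\[
|\pi|\ \ge\ \frac{\cost(\Phi)}{\capa(\pi)}.
\]
Cost counts the different moves that the universal player needs in one block in order to win the evaluation game. Capacity counts the moves she needs in order to falsify a single line whenever that is possible.

\subsection{Our contributions}

\paragraph{A short proof of Size-Cost-Capacity.}
For each universal block, collect in a \emph{menu} the moves needed for the individual lines of $\pi$. A menu has at most $|\pi|\cdot\capa(\pi)$ entries. Now forbid all other universal moves. Universal reduction is still sound, since a line that can be falsified can be falsified from the menu. Hence the existential player has no winning strategy in the smaller game. The universal player therefore has one, and its cost is at most the size of the largest menu.

Lemma~\ref{lem:menus} and Theorem~\ref{thm:scc} are this argument written out. They cover all base systems, any number of quantifier alternations, semantic inferences, and reductions by partial assignments. The only outside fact they use is that a finite game without draws has a winner.

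\paragraph{Applications.}
We rederive the principal applications from \cite{BBH19}. For Polynomial Calculus, choosing one menu for all lines at once gives the lower bound $\cost(\Phi)$, where \cite{BBH19} has $\sqrt{\cost(\Phi)}$. For random QBFs, a first-moment calculation replaces the appeal to the threshold theorem of Creignou et al.\ \cite{CDER15}.

\subsection{Relation to previous work}
The proof in \cite{BBH19} follows the round-based strategy extraction of Goultiaeva, Van Gelder and Bacchus \cite{GGB11}. It has six components:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item soundness of semantic refutations;
\item the definition of an extracted strategy;
\item closure of refutations under existential restrictions;
\item closure under suitably chosen universal restrictions;
\item an induction over rounds, using (1), (3) and (4), to show that the strategy wins;
\item a count of its responses.
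\end{enumerate}
We keep (1) and (6) and dispense with the rest. The argument for Lemma~\ref{lem:menus} is the standard one for (1), in which the universal player changes one move against a fixed existential strategy. Our contribution is to take the changed move from a menu, rather than from the reduction step. This does not lengthen the argument, and it makes (2)--(5) unnecessary. The fact about finite games is already used in \cite{BBH19}, in the game characterisation of truth.

The other established route from refutations to strategies uses decision lists \cite{BJ12,BBC16,MS21}. These are built for one variable at a time, so they do not directly bound the number of responses to a block. The multi-output lists of Beyersdorff, Blinkhorn, Mahajan and Peitl \cite{BBMP23} do give such a bound for resolution, and Polynomial Calculus has a characterisation by decision lists as well \cite{BHKS24}. These results say more about their particular systems than cost does, but they too construct a strategy and then verify it. We know of no earlier proof of the general theorem that avoids this.

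Limiting the moves of the universal player is a familiar device elsewhere. It appears in Chen's adversaries for quantified constraint satisfaction \cite{Chen08}, and in the lower bounds of Beyersdorff and Blinkhorn for expansion-based calculi \cite{BB18}. Ideas borrowed for the applications are credited where they occur.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:equality} illustrates the idea on the equality formulas. Section~\ref{sec:framework} recalls semantic refutations. The main theorem is proved in Section~\ref{sec:scc}. Sections~\ref{sec:capacity} and~\ref{sec:random} contain the applications, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Quantified Boolean formulas}
We write a QBF as $\Phi=\exists E_1\forall U_1\cdots\exists E_d\forall U_d\cdot\phi$. The \emph{blocks} $E_i,U_i$ are disjoint finite sets of Boolean variables, of which $E_1$ and $U_d$ may be empty, and $\phi$ is a propositional formula in these variables. `Left' and `right' refer to the order of the blocks. We write $\asg Z$ for the set of total assignments to $Z$, and use square brackets for restriction by an assignment.

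\subsection{QBF semantics}
In the \emph{evaluation game} the blocks are assigned from left to right, the $E_i$ by the $\exists$-player (he) and the $U_i$ by the $\forall$-player (she). We identify a \emph{play} with the total assignment it produces. He wins if the play satisfies $\phi$, and she wins otherwise. A \emph{strategy} chooses each move of a player as a function of the preceding moves. The formula $\Phi$ is false exactly when she has a winning strategy.

A $\forall$-strategy determines a map $S$ from existential to universal assignments whose $U_i$-component $S_i$ depends only on $E_1,\dots,E_i$. This is the form in which strategies appear in \cite{BBH19}.

The game is \emph{determined}, meaning that one of the players has a winning strategy. This remains so if the moves at each block are limited to a non-empty subset. Indeed, label each final position with its winner. Working backwards, label a position with the player to move if some successor carries that label, and with the opponent otherwise. The player who labels the initial position wins by keeping to positions with that label.

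\section{A direct proof for the equality formulas}\label{sec:equality}
This section is an illustration and is not used later. The calculus $\QURes$ derives non-tautological clauses by resolution, weakening, and the deletion of universal literals that are right of all existential literals in their clause. The \emph{equality formulas} of \cite{BBH19} are
\[
EQ(n)=\exists x_1\cdots x_n\,\forall u_1\cdots u_n\,\exists t_1\cdots t_n\cdot
\bigwedge_{i=1}^n\bigl((x_i\vee u_i\vee\neg t_i)\wedge(\neg x_i\vee\neg u_i\vee\neg t_i)\bigr)\wedge\bigvee_{i=1}^n t_i .
\]

\begin{prop}[\cite{BBH19}]
Every $\QURes$ refutation of $EQ(n)$ has at least $2^n$ clauses.
\end{prop}

\begin{proof}
For each clause $C$ of the refutation, choose values $\mu_C\in\{0,1\}^n$ for $u$ that falsify all universal literals of $C$. If there are fewer than $2^n$ clauses, some $\gamma\in\{0,1\}^n$ differs from every $\mu_C$. Let $\tau_C$ be the assignment $x=\gamma$, $u=\mu_C$, $t=\gamma\oplus\mu_C$.

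Every clause of $EQ(n)$ is true under all the $\tau_C$, and resolution and weakening preserve this property. So does the deletion of universal literals from a clause $D$. Such a $D$ has no $t$-literal, so $\tau_D$ satisfies one of its $x$-literals, and this literal survives and is true under all the $\tau_C$. Thus the empty clause is never derived, a contradiction.
\end{proof}

The moves $\mu_C$ form a menu against which the $\exists$-player wins by opening with $\gamma$. In the general case, determinacy will supply his strategy.

\section{The framework}\label{sec:framework}
Let $\PS$ be a propositional proof system whose proofs are sequences of lines. We need only the following properties, all of which hold by definition for the \emph{base systems} of \cite{BBH19}.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item Each line $L$ denotes a Boolean function of a finite set of variables $\vars(L)$. The line $\bot$ denotes falsity.
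\item For an assignment $\beta$, the line $L[\beta]$ denotes the restriction of that function by $\beta$.
\item Each axiom that $\PS$ associates with a formula $\phi$ is entailed by $\phi$.
\end{itemize}
Entailment, equivalence ($\equiv$) and tautology always refer to these Boolean functions.

\begin{defi}[semantic refutation \cite{BBH19}]\label{def:refutation}
A \emph{semantic $\Pred$ refutation} of $\Phi$ is a sequence $\pi$ of lines over the variables of $\Phi$, ending in $\bot$, in which every line is
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] an axiom associated with $\phi$, or
\item[(b)] entailed by the earlier lines, or
\item[(c)] equivalent to $K[\beta]$, where $K$ is an earlier line, $\beta$ is a partial assignment to a universal block $U$, and $K$ has no variable right of $U$.
\end{itemize}
We write $|\pi|$ for the number of lines.
\end{defi}

Ordinary $\Pred$ refutations are a special case. For a universal block $U$, a \emph{$U$-line} is a line with a variable in $U$ and none right of $U$. A line is \emph{reducible} if it is a $U$-line for some $U$. If $K$ in (c) has no variable in $U$, then $K[\beta]\equiv K$ and the step also falls under (b). So we may always take $K$ in (c) to be a $U$-line.

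\section{The Size-Cost-Capacity Theorem}\label{sec:scc}
We recall the two measures and then prove the theorem.

\subsection{Cost}
\begin{defi}[cost \cite{BBH19}]
For a false QBF $\Phi$, $\cost(\Phi)$ is the minimum of $\max_i|\rng(S_i)|$ over all winning $\forall$-strategies $S$.
\end{defi}

\subsection{Capacity}
\begin{defi}[capacity \cite{BBH19}]
A \emph{response map} for a $U$-line $K$ is a function $R_K\colon\asg{\vars(K)\setminus U}\to\asg U$ such that $R_K(\alpha)$ falsifies $K[\alpha]$ whenever $K[\alpha]$ is not a tautology. For a refutation $\pi$, $\capa(\pi)$ is the least positive integer $k$ such that every reducible line of $\pi$ has a response map with at most $k$ values.
\end{defi}

\subsection{Menus and Size-Cost-Capacity}
\begin{defi}[menu]
Let $\pi$ be a refutation and $U$ a universal block. A non-empty set $M_U\subseteq\asg U$ is a \emph{menu} for $U$ if, for every $U$-line $K$ of $\pi$ and every assignment $\alpha$ to the variables left of $U$, the line $K[\alpha]$ is either a tautology or falsified by some member of $M_U$.
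\end{defi}

\begin{lem}\label{lem:menus}
Let $\pi$ be a semantic $\Pred$ refutation of $\Phi$, and let $M_U$ be a menu for each universal block $U$. Then the $\forall$-player has a winning strategy that plays only moves from the menus. In particular, $\Phi$ is false and $\cost(\Phi)\le\max_U|M_U|$.
\end{lem}

\begin{proof}
Confine the $\forall$-player to the menus, and suppose that she has no winning strategy. By determinacy the $\exists$-player has one. Let $T$ be the non-empty set of plays of the confined game in which he follows it. As $\pi$ ends in $\bot$, there is a first line $L$ of $\pi$ that is falsified by some play $\tau\in T$.

The play $\tau$ satisfies $\phi$ and all lines before $L$, so $L$ falls under neither (a) nor (b). Hence $L\equiv K[\beta]$ for an earlier $U$-line $K$ and a partial assignment $\beta$ to $U$. Let $\alpha$ be the part of $\tau$ left of $U$. Since $\tau$ falsifies $K[\beta]$, the line $K[\alpha]$ is not a tautology, so some $\mu\in M_U$ falsifies it. Let the $\forall$-player repeat her moves from $\tau$ until $U$ is reached, which reproduces $\alpha$, then play $\mu$, and then continue arbitrarily within the menus. The resulting play lies in $T$ and falsifies $K$. This contradicts the choice of $L$.
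\end{proof}

\begin{thm}[Size-Cost-Capacity \cite{BBH19}]\label{thm:scc}
Every semantic $\Pred$ refutation $\pi$ of a QBF $\Phi$ satisfies
\[
|\pi|\ \ge\ \frac{\cost(\Phi)}{\capa(\pi)} .
\]
\end{thm}

\begin{proof}
Choose for each reducible line $K$ a response map $R_K$ with at most $\capa(\pi)$ values. Let $M_U$ be the union of $\rng(R_K)$ over all $U$-lines $K$ of $\pi$, or any singleton if there are none. Then $M_U$ is a menu and $|M_U|\le|\pi|\cdot\capa(\pi)$. Apply Lemma~\ref{lem:menus}.
\end{proof}

This completes the proof of the main theorem. The remaining sections apply it.

\section{Capacity bounds}\label{sec:capacity}
In three concrete systems, cost by itself bounds size from below.

\subsection{Resolution and Cutting Planes}
The lines of $\CPred$ are linear inequalities in $0/1$ variables. The response maps in the next proof are those of \cite{BBH19}.

\begin{prop}\label{prop:cp}
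If the lines of a semantic refutation $\pi$ of $\Phi$ are clauses or linear inequalities, then $\capa(\pi)=1$, and so $|\pi|\ge\cost(\Phi)$.
\end{prop}

\begin{proof}
A clause is equivalent to a linear inequality in the same variables. Write a $U$-line as $f+g\ge a$, where $g$ collects the terms in $U$. An assignment to $U$ that minimises $g$ gives a constant response map. Now apply Theorem~\ref{thm:scc}.
\end{proof}

This covers $\CPred$ and $\QURes$.\footnote{With several universal blocks, the deletion rule of Section~\ref{sec:equality} is slightly more liberal than (c). The bound is unaffected. After each clause, insert the clauses obtained by removing its trailing universal blocks one at a time. The original deletions then fall under (b). For each $U$, an original clause accounts for at most one $U$-line, and the proof of Theorem~\ref{thm:scc} counts only the $U$-lines of a single block.}

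\subsection{Polynomial Calculus}
The lines of $\PCRred$ are equations $p=0$ over a field $\mathbb F$, in variables $x$ and $\bar x$, where $\bar x$ is evaluated as $1-x$. The line $\bot$ is $1=0$. The size $\|\pi\|$ of a refutation is its total number of monomials. In \cite{BBH19}, a linear independence argument bounds the responses needed for one line by the number of its monomials. We use the same idea on the whole refutation at once.

\begin{prop}\label{prop:pcr}
Every semantic $\PCRred$ refutation $\pi$ of $\Phi$ satisfies $\|\pi\|\ge\cost(\Phi)$.
\end{prop}

\begin{proof}
Fix a universal block $U$. In each monomial of $\pi$, the product of the factors from $U$ defines a function $\asg U\to\mathbb F$. Let $V$ be the span of these functions. It contains the constant $1$, and $\dim V\le\|\pi\|$.

Start with $M_U=\emptyset$. While some non-zero $f\in V$ vanishes on $M_U$, add to $M_U$ a point where $f$ is non-zero. Each addition lowers the dimension of the subspace of $V$ vanishing on $M_U$, so the process ends with $1\le|M_U|\le\|\pi\|$. For a $U$-line $p=0$ and an assignment $\alpha$ to the variables left of $U$, the function $p[\alpha]$ lies in $V$. It is therefore identically zero or non-zero somewhere on $M_U$. Thus $M_U$ is a menu, and Lemma~\ref{lem:menus} applies.
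\end{proof}

\section{Random formulas with large cost}\label{sec:random}
We turn to the main application of \cite{BBH19}. Throughout, $1<c<2$ is a constant, we treat $cn$ as an integer, and a \emph{2-clause} consists of two literals on distinct variables.

\begin{defi}[\cite{BBH19}]
Take pairwise disjoint sets $X_1,\dots,X_n$ of $m\ge1$ variables each and $Y_1,\dots,Y_n$ of $n$ variables each. There are $N=4mn(n-1)$ clauses made up of a literal over $X_i$ and a 2-clause over $Y_i$. Independently for each $i$, let $\psi_i$ be a uniformly random set of $cn$ of them. Put
\[
Q(n,m,c)=\exists Y_1\cdots Y_n\,\forall X_1\cdots X_n\,\exists t_1\cdots t_n\cdot
\bigwedge_{i=1}^n\bigwedge_{C\in\psi_i}(\neg t_i\vee C)\wedge\bigvee_{i=1}^n t_i .
\]
\end{defi}

There is a single universal block $X=\bigcup_iX_i$. Call an index $i$ \emph{good} if $\psi_i[\beta]$ is satisfiable for every $\beta\in\asg{X_i}$. Our first lemma is a condensed form of the counting argument in \cite{BBH19}.

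\begin{lem}\label{lem:cost}
If $Q(n,m,c)$ is false and $g$ indices are good, then its cost is at least $\exp(g/2^m)$.
\end{lem}

\begin{proof}
A winning response must falsify every $\psi_i$. Otherwise the $\exists$-player sets $t_i=1$ for a satisfied $\psi_i$, and $t_j=0$ for $j\ne i$. For each $\gamma\in\asg X$, choose an opening move $\alpha_\gamma$ such that $\alpha_\gamma\cup\gamma$ satisfies $\psi_i$ for all good $i$. A winning response to $\alpha_\gamma$ must differ from $\gamma$ on $X_i$ for every good $i$. A fixed response does this for a fraction $(1-2^{-m})^g\le\exp(-g/2^m)$ of all $\gamma$. Hence a winning strategy has at least $\exp(g/2^m)$ responses.
\end{proof}

To show that most indices are good, we use the `bicycle' method of Chv\'atal and Reed \cite{CR92}.

\begin{lem}\label{lem:good}
For each $i$ and each $\beta\in\asg{X_i}$, the formula $\psi_i[\beta]$ is unsatisfiable with probability $O(1/n)$. The implied constant depends only on $c$.
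\end{lem}

\begin{proof}
A \emph{chain} in a set $F$ of 2-clauses is a sequence $w_1,\dots,w_s$ of $s\ge2$ literals on distinct variables whose \emph{links} $\neg w_j\vee w_{j+1}$ all belong to $F$. An \emph{end clause} of the chain is a clause of $F$ containing $w_1$ or $\neg w_s$. An end clause is never a link. We claim that every unsatisfiable $F$ has a chain with two distinct end clauses that use only variables of the chain.

We may assume that $F$ is minimally unsatisfiable, so that each of its variables occurs in both polarities. The end clauses of a longest chain use only its variables, or the chain could be extended. Both $w_1$ and $\neg w_s$ occur in $F$. So if the claim fails, every longest chain has exactly one end clause, namely $\neg w_s\vee w_1$, which closes it to a cycle. Every cyclic shift of the chain is then a longest chain too. It follows that the clauses of the cycle are the only ones that mention its variables. They are satisfied by making all $w_j$ true, and the remaining clauses are satisfiable by minimality. This contradiction proves the claim.

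A 2-clause belongs to $\psi_i[\beta]$ exactly when $\psi_i$ contains one of its $m$ extensions by a literal that $\beta$ falsifies. Hence $k$ given distinct 2-clauses all belong to $\psi_i[\beta]$ with probability at most $(mcn/N)^k=\bigl(c/(4(n-1))\bigr)^k$. There are at most $2^sn(n-1)^{s-1}$ possible chains of length $s$, and at most $4s$ choices for each end clause on the variables of a chain. The probability that $\psi_i[\beta]$ is unsatisfiable is therefore at most
\[
\sum_{s\ge2}2^sn(n-1)^{s-1}(4s)^2\Bigl(\frac{c}{4(n-1)}\Bigr)^{s+1}
=\frac{4cn}{(n-1)^2}\sum_{s\ge2}s^2\Bigl(\frac c2\Bigr)^s=O(1/n).\qedhere
\]
\end{proof}

As in \cite{BBH19}, falsity comes from the following published result on random 2-SAT. We use it for no other purpose.

\begin{thm}[Fernandez de la Vega \cite{Vega01}]\label{thm:2sat}
For every constant $k>1$, a uniformly random set of $\lceil kn\rceil$ 2-clauses over $n$ variables is satisfiable with probability $o(1/n)$.
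\end{thm}

\begin{thm}[cf.\ \cite{BBH19}]\label{thm:random}
Let $1<c<2$ and $\epsilon>0$ be constants, and let $1\le m\le(1-\epsilon)\log_2n$. With probability $1-o(1)$, the formula $Q(n,m,c)$ is false and all its refutations in $\QURes$, $\CPred$ and $\PCRred$ have size at least $\exp(n^\epsilon/2)$.
\end{thm}

\begin{proof}
\emph{Falsity.} Let $F_i$ be the set of existential parts of the clauses of $\psi_i$, and fix $k$ with $1<k<c$. Draw the clauses of $\psi_i$ one by one. Whatever the earlier draws, the next one repeats an existential part with probability at most $q=2mcn/(N-cn)=O(1/n)$. Hence
\[
\Pr\bigl[\,|F_i|<kn\,\bigr]\le2^{cn}q^{(c-k)n}=o(1/n).
\]
By symmetry, $F_i$ is uniformly distributed given its cardinality. By Theorem~\ref{thm:2sat} and a union bound, all the $F_i$ are unsatisfiable with probability $1-o(1)$. In that case any opening move falsifies the existential part of some clause in each $\psi_i$. The $\forall$-player falsifies the $X_i$-literal of that clause. This forces every $t_i$ to $0$, so she wins.

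\emph{Size.} By Lemma~\ref{lem:good} and a union bound over the $2^m\le n^{1-\epsilon}$ choices of $\beta$, an index fails to be good with probability $O(n^{-\epsilon})$. By Markov's inequality, at least $n/2$ indices are good with probability $1-O(n^{-\epsilon})$. Lemma~\ref{lem:cost} then gives cost at least $\exp(n^\epsilon/2)$, and Propositions~\ref{prop:cp} and~\ref{prop:pcr} finish the proof.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}
A $\Pred$ refutation proves more than the falsity of its formula. It proves that the formula stays false when each universal quantifier ranges only over a menu, and Size-Cost-Capacity follows by counting the entries. Strategy extraction is still the right tool for bounding how hard a strategy is to compute, but it is not needed for bounding how many moves a strategy uses.

The proof relies on each line having a truth value under a play, independently of how the line was derived. This fails for the merged literals of long-distance Q-resolution, where the equality formulas have short refutations \cite{BBH19}. We do not know whether some other way of confining the universal player gives an equally short route to lower bounds for that system.

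\end{document}
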